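\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restatejoint}{Restatement of Theorem \ref{thm:joint}}
\newtheorem*{restatemain}{Restatement of Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\sv}[1]{\sigma_{(#1)}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bh}{\boldsymbol{h}}
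\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{Singular Values and Overlaps under Absolutely Continuous Perturbations: Ginibre is the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be any real or complex $n\times n$ matrix, and let $M_n$ have independent entries with bounded density and bounded variance, normalized like those of a Ginibre matrix $G_n$. We show that the singular values of $A+\gamma M_n$ are, jointly and at every scale, at least as large in distribution as those of $c\gamma G_n$. Precisely, every nonnegative decreasing function $\Phi$ of the singular values satisfies
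$$\E\,\Phi(\sigma(A+\gamma M_n))\le 2\,\E\,\Phi(\sigma(c\gamma G_n)),$$
where $c>0$ does not depend on $n$, $A$, $\gamma$ or $\Phi$. Up to these constants, this extends \'Sniady's comparison with the centered ensemble from Gaussian noise to all absolutely continuous noise of finite variance.

In particular, the $k$th smallest singular value of a real matrix $A+M_n$ is below $k\eps/n$ with probability at most $(C\eps)^{k^2}$, for all $k$ and $\eps$. This proves a conjecture of Banks, Garza-Vargas, Kulkarni and Srivastava. No moment assumption is needed for $k\ge3$, while for $k=1$ the bound is false without one. As an application, real absolutely continuous perturbations reduce the eigenvector condition number of any real contraction to $O(n^{3/2}\sqrt{\log(n/\gamma)}/\gamma)$.
\end{abstract}

\section{Introduction}

Most guarantees in the smoothed analysis of matrix computations come from lower bounds on the singular values of
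$$\bX=A+\gamma\bM_n,$$
where $A$ is an arbitrary input and $\bM_n$ is noise. Write $\sv1\le\dots\le\sv n$ for the singular values in \emph{increasing} order. Then $\sv1(\bX)$ controls the conditioning of linear systems. The lower tail of $\sv1(z-\bX)$ controls the pseudospectrum and the eigenvalue condition numbers. The product $\sv1\sv2$ of a shift detects close pairs of eigenvalues.

For Gaussian noise, one principle supplies all of these bounds. \'Sniady \cite{Sni} proved that the singular values of $A+\gamma\bG_n$ stochastically dominate those of the centered Ginibre matrix $\gamma\bG_n$; the real case is in \cite{BKMS}. Thus $A=0$ is the worst input, and for $A=0$ the law is explicit. For example, Szarek's estimate \cite{Sza} for real Ginibre matrices immediately gives
\begin{equation}\label{eq:szarek}
\P\left[\sv k(A+\bG_n)\le k\eps/n\right]\le(\sqrt{2e}\,\eps)^{k^2}\qquad\text{for all }A,\ k,\ \eps.
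\end{equation}

\'Sniady's argument uses Brownian motion and rotation invariance, neither of which is available for other noise. Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} therefore proved each of their singular value bounds in a Gaussian version and in a weaker version for entries of bounded density. They conjectured that \eqref{eq:szarek} itself survives, possibly under a moment assumption \cite[Conjecture 7.3]{BGKS}.

In this paper we show that the whole principle survives. Up to constants, the centered Ginibre ensemble is the worst case among all inputs \emph{and all absolutely continuous noise distributions of finite variance}. Every upper bound for a decreasing function of the singular values of $\bG_n$ thus transfers to $A+\gamma\bM_n$, with no logarithmic loss, no additive error, and no condition on $A$.

The proof starts from a familiar fact. If $\bX$ has $k$ small singular values, then some $k$ rows lie close to the span of the others. A union bound over these rows costs a factor $\binom nk$. We replace it by a weighted average, in which a row receives a weight $p\in[k/n,2]$ measuring its share of the small singular vectors. Over a field of real dimension $\beta$, rows of weight $p$ contribute in proportion to
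\begin{equation}\label{eq:sketch}
p^{\,1-\beta k/2}.
\end{equation}
If $\beta k>2$, the sum of \eqref{eq:sketch} over dyadic $p$ is dominated by $p=k/n$, and the Gaussian answer results. If $\beta k\le2$, localized singular vectors compete or dominate, and without moments they can break the bound. Our main technical estimate (Proposition \ref{prop:key}) shows that finite variance makes heavy rows rare, uniformly in $A$, even when the matrix is conditioned to be arbitrarily close to singular.

\subsection{Results and Organization}

\emph{Notation.} The field $\F$ is $\R$ or $\C$, with $\beta=1$ or $2$ respectively. The \emph{real coordinates} of a matrix are its entries if $\F=\R$, and the real and imaginary parts of its entries if $\F=\C$. The basic random matrices and vectors are set in bold. We write $\sigma(X)=(\sv1(X),\dots,\sv n(X))$, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The normalized Ginibre matrix $\bG_n$ has independent $N(0,1/(\beta n))$ real coordinates. The letters $C,c$ denote positive absolute constants that may change from line to line.

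\begin{assumption}\label{ass}
The real coordinates of $\bM_n\in\F^{n\times n}$ are independent, and each has a density bounded by $K\sqrt n$. Every entry has variance at most $B^2/n$. We set $b:=\max\{1,KB\}$.
\end{assumption}

The entries need not be centered or identically distributed, and their densities need not be continuous. Our main result is the following.

\begin{theorem}[Comparison with the Ginibre Ensemble]\label{thm:main}
Let $\bM_n$ satisfy Assumption \ref{ass}, let $A\in\F^{n\times n}$ be deterministic, and let $\gamma>0$. For every Borel function $\Phi:[0,\infty)^n\to[0,\infty]$ that is nonincreasing in each coordinate,
$$\E\,\Phi\big(\sigma(A+\gamma\bM_n)\big)\le2\,\E\,\Phi\Big(\frac{c\gamma}{Kb^2}\,\sigma(\bG_n)\Big).$$
\end{theorem}

One may take $\Phi$ to be the indicator of any decreasing event, the number of singular values below a threshold, or any increasing function of a unitarily invariant norm of the inverse. The factor $2$ cannot be replaced by $1$, because bounded noise cannot reproduce the upper tail of $\|\bG_n\|$.

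Theorem \ref{thm:main} is deduced from a joint lower tail bound in which each singular value has its own scale.

\begin{theorem}[Joint Lower Tails]\label{thm:joint}
Let $\bM_n$ satisfy Assumption \ref{ass} and let $A\in\F^{n\times n}$. For $1\le k\le n$ and $0<\eps_1\le\dots\le\eps_k$,
$$\P\Big[\sv j(A+\bM_n)\le\frac{k\eps_j}{n}\ \text{ for all }j\le k\Big]\le b_k\prod_{j=1}^k(CK\eps_j)^{\beta(2j-1)}.$$
Here $b_k=b^2$ if $\beta k\le2$. If $\beta k\ge3$, then $b_k=1$ and no moment assumption is needed.
\end{theorem}

Equal thresholds give the conjecture from \cite{BGKS}.

\begin{corollary}[Szarek's Bound]\label{cor:szarek}
Under Assumption \ref{ass}, for every $A\in\F^{n\times n}$, every $k\le n$ and every $\eps>0$,
$$\P\left[\sv k(A+\bM_n)\le k\eps/n\right]\le b_k\,(CK\eps)^{\beta k^2}.$$
\end{corollary}

By the matching lower bound of \cite{Sza}, the dependence on $n$, $k$ and $\eps$ is optimal. The conjecture left open whether moments are needed. For the least singular value they are.

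\begin{proposition}[Necessity of Moments]\label{prop:counter}
Let $0<q<1$ and $n\ge2$. There are a real matrix $A$ and a real matrix $\bM_n$ with independent entries of density at most $\sqrt n$, with $\E|\sqrt n\,(\bM_n)_{ij}|^q\le2$ for all $i,j$, such that $\P[\sv1(A+\bM_n)\le\eps/n]\ge\sqrt n\,\eps$ for all sufficiently small $\eps$.
\end{proposition}

Finally we return to the eigenvalue problem for real matrices. If $X=\sum_i\lambda_iv_iw_i^*$ has distinct eigenvalues and $w_i^*v_i=1$, its eigenvalue condition numbers are $\kappa(\lambda_i)=\|v_i\|\|w_i\|$; their squares are the diagonal overlaps. The eigenvector condition number $\kappa_V(X)$ is the infimum of $\|V\|\|V^{-1}\|$ over matrices $V$ that diagonalize $X$.

\begin{theorem}[Eigenvalue and Eigenvector Condition Numbers]\label{thm:kappa}
Let $\F=\R$, let $\bX=A+\gamma\bM_n$ with $\bM_n$ as in Assumption \ref{ass}, and let $R\ge\gamma$. There is a constant $C_*$, depending only on $K$ and $B$, such that the following hold.
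\begin{enumerate}
\item[(a)] For open $\Omega\subset\R$, \ $\E\sum_{\lambda_i\in\Omega}\kappa(\lambda_i)\le C_*\,(n/\gamma)\leb_\R(\Omega)$.
\item[(b)] For open $\Omega\subset\C\setminus\R$,
$$\E\Big[\ind{\|\bX\|\le R}\sum_{\lambda_i\in\Omega}\kappa(\lambda_i)^2\Big]\le C_*\frac{n^2}{\gamma^2}\int_\Omega\frac{R}{|\Im z|}\,d\leb_\C(z).$$
\item[(c)] For $0<\eta<1/2$, with probability at least $1-\eta-\P[\|\bX\|>R]$,
$$\kappa_V(\bX)\le\frac{C_*}{\eta}\cdot\frac{n^{3/2}R}{\gamma}\sqrt{\log\frac{nR}{\gamma\eta}}.$$
\end{enumerate}
\end{theorem}

Section \ref{sec:anti} contains the anticoncentration estimates. Theorems \ref{thm:joint}, \ref{thm:main} and \ref{thm:kappa} are proved in Sections \ref{sec:joint}, \ref{sec:compare} and \ref{sec:kappa}. Section \ref{sec:questions} lists what remains open, and Proposition \ref{prop:counter} is proved in Appendix \ref{app:counter}.

\subsection{Related Work}

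\paragraph{The Least Singular Value.} The Gaussian case $k=1$ of \eqref{eq:szarek} is due, up to the constant, to Edelman \cite{Ede} for $A=0$ and to Sankar, Spielman and Teng \cite{SST} in general; see \cite{HSW} for recent work on shifted Gaussian matrices. The bounds of \cite{RV08,LTV} allow discrete entries, but restrict the size of $A$ and have an additive error $e^{-cn}$. For random signs and large $A$ the Gaussian bound is false \cite{TV,JSSdisc}, so the density assumption cannot simply be dropped.

Tikhomirov \cite{Tik} proved the Gaussian bound for all $A$ when the rows are independent and their three-dimensional marginals have densities at most $C/\max\{1,\|x\|^{2000}\}$. This covers log-concave rows. It does not follow from bounded density and moment conditions, which allow tall, thin spikes far out in the tail. Such spikes are the obstruction in Proposition \ref{prop:counter}.

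\paragraph{Intermediate Singular Values.} For bounded densities, Nguyen \cite{Ngu} obtained the exponent $(k-1)^2$ using restricted invertibility. The exponent $k^2$ was reached in \cite{BGKS}, whose bound in the scaling of Corollary \ref{cor:szarek} is $\binom nk(CKk^{3/2}\eps)^{k^2}$. Erd\H{o}s and Ji \cite{EJ} proved tail bounds for a fixed number of small singular values that are optimal up to logarithmic or $n^{o(1)}$ factors. Typical sizes under a second moment assumption are studied in \cite{PF}. We know of no earlier non-Gaussian comparison theorem for the joint law.

Our reduction to $k$ rows follows \cite{RV08,Ngu,BGKS}. Selecting rows through the Cauchy--Binet formula is the idea of volume sampling \cite{DRVW}, and the Schur complement formula for the regularized resolvent is also central in \cite{EJ}.

\paragraph{Eigenvalue and Eigenvector Condition Numbers.} For real absolutely continuous noise and $R=O(1)$, the bound on $\kappa_V$ in \cite{BGKS} is of order $n^3/\gamma^{3/2}$. Jain, Sah and Sawhney \cite{JSS} obtained $n^2/\gamma$ up to a logarithm. Theorem \ref{thm:kappa}(c) matches, up to the square root of a logarithm, the bound $n^{3/2}/\gamma$ proved for complex Gaussian noise in \cite{BKMS}. Part (a) was proved in \cite{BGKS} for Gaussian noise, and with $n^2$ in place of $n$ in general. Bounds on overlaps that are optimal in $n$ up to $n^{o(1)}$ appear in \cite{EJ}, and the real Ginibre ensemble is treated in \cite{CES}.

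\subsection{Probabilistic Preliminaries}

Call a random matrix or vector \emph{regular} if its real coordinates are independent with densities at most $1$. Call it \emph{$b$-regular}, for $b\ge1$, if in addition each entry has variance at most $b^2$. The means are arbitrary. Under Assumption \ref{ass},
\begin{equation}\label{eq:scale}
\frac{K\sqrt n}{\gamma}\,(A+\gamma\bM_n)\quad\text{is $b$-regular,}
\end{equation}
and we work in this normalization until Section \ref{sec:kappa}. All submatrices of a regular matrix have full rank almost surely.

\begin{theorem}[Rudelson--Vershynin \cite{RV15}]\label{thm:rv}
The orthogonal projection of a regular vector in $\R^n$ onto any $d$-dimensional subspace has density at most $C^d$.
\end{theorem}

Identify $\C^n$ with $\R^{2n}$ and use the polar decomposition. For a regular row vector $\bx\in\F^n$ and a matrix $V\in\F^{n\times d}$ of rank $d$, we get
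\begin{equation}\label{eq:density}
\bx V\text{ has density at most }C^{\beta d}\det(V^*V)^{-\beta/2}\text{ on }\F^d.
\end{equation}

We also use the Jacobian of the singular value decomposition (see \cite{ER}): for $\varphi\ge0$,
\begin{equation}\label{eq:weyl}
\int_{\F^{k\times k}}\varphi(\sigma(H))\,dH=c_k\int_{0<u_1<\dots<u_k}\varphi(u)\prod_{i<j}(u_j^2-u_i^2)^\beta\prod_ju_j^{\beta-1}\,du.
\end{equation}
Up to a factor $e^{O(k^2)}$, the constant $c_k$ is the squared product of the areas of the unit spheres of $\F^1,\dots,\F^k$. Stirling's formula therefore gives
\begin{equation}\label{eq:ck}
e^{-Ck^2}\le c_k\,k^{\beta k^2/2}\le e^{Ck^2}.
\end{equation}

\section{Anticoncentration}\label{sec:anti}

This section treats the cases $\beta k\le2$. We need to estimate events for a random row $\bx$ while a low-dimensional projection $\bx V$ is confined to a tiny set. We express this by inserting a factor $f(\bx V)$, where $f\ge0$ is an arbitrary integrable function, and asking for bounds proportional to $\|f\|_1$.

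In the next two lemmas $V\in\F^{n\times D}$ has orthonormal columns, $D\le2$, and $f:\F^D\to[0,\infty)$. When $D=0$ we read $f=\|f\|_1=1$.

\begin{lemma}[Small Balls]\label{lem:small}
Let $\bx\in\F^n$ be regular, and let $0\preceq\Theta\preceq I$ with $\Tr\Theta\ge D+6$. For all $u>0$,
$$\E\big[f(\bx V)\ind{\bx\Theta\bx^*\le u^2}\big]\le C\|f\|_1\min\{1,u\}^6.$$
\end{lemma}

\begin{proof}
For $u\ge1$ this follows from \eqref{eq:density}, so let $u<1$. After shrinking $\Theta$ we may assume that $\Tr\Theta=D+6$. The polytope $\{\theta\in[0,1]^n:\sum_j\theta_j=D+6\}$ has $0/1$ vertices. Hence $\Theta$ is a convex combination of orthogonal projections of rank $D+6$.

The indicator is at most $\exp(1-\bx\Theta\bx^*/u^2)$, which is convex in $\Theta$. So it suffices to bound the expectation of $f(\bx V)\exp(-\bx\Pi\bx^*/u^2)$ for one such projection $\Pi$. The range of $\Pi$ contains six orthonormal vectors orthogonal to the columns of $V$; collect them in a matrix $V'$. Then $\bx\Pi\bx^*\ge\|\bx V'\|^2$, and $(\bx V,\bx V')$ has density at most $C$. Integration gives $C\|f\|_1u^{6\beta}\le C\|f\|_1u^6$.
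\end{proof}

Concentration of $\bx$ also survives the conditioning, provided that no coordinate vector is close to the range of $V$. Write $V_j$ for the $j$th row of $V$, and set
$$\delta(V)^2:=1-\max_j\|V_j\|^2.$$

\begin{lemma}[Conditional Chebyshev Inequality]\label{lem:cheb}
Let $\bx\in\F^n$ be $b$-regular and $D\in\{1,2\}$. For every $\Xi\in\F^{n\times n}$ and $\lambda>0$,
$$\E\big[f(\bx V)\ind{\|(\bx-\E\bx)\Xi\|\ge\lambda}\big]\le C\|f\|_1\frac{b^2\|\Xi\|_F^2}{\lambda^2\,\delta(V)^2}.$$
\end{lemma}

\begin{proof}
Give index $j$ the mass $\|V_j\|^2$, so that the total mass is $D\le2$. Put each index of mass greater than $1/4$ in a group by itself. Pack the other indices greedily into groups of mass at most $1/2$, all but one of which have mass greater than $1/4$. There are at most $8$ groups, and each group $J$ satisfies
$$\det(V_{J^c}^*V_{J^c})=\det(I-V_J^*V_J)\ge1-\sum_{j\in J}\|V_j\|^2\ge\delta(V)^2/2.$$

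If $\|(\bx-\E\bx)\Xi\|\ge\lambda$, then $\|(\bx-\E\bx)_J\Xi_J\|\ge\lambda/8$ for some group $J$, where $\Xi_J$ consists of the rows in $J$. This event depends only on $\bx_J$. By Chebyshev's inequality its probability is at most $64b^2\|\Xi\|_F^2/\lambda^2$. Given $\bx_J$, the vector $\bx V$ has density at most $C\delta(V)^{-2}$, by \eqref{eq:density} applied to $\bx_{J^c}$. Sum over the groups.
\end{proof}

We now come to the main estimate. Let $\bX$ be an $m\times n$ matrix with $D:=n-m+1\in\{1,2\}$. Let $\bx_i$ be its $i$th row, and $\bY_i$ the matrix of the other rows. Let $V^{(i)}$ be an orthonormal basis of the $D$-dimensional kernel of $\bY_i$, chosen as a function of $\bY_i$. Define
\begin{equation}\label{eq:hr}
\bh_i:=\bx_iV^{(i)}\in\F^D,\qquad r_i:=\big\|\bx_i(\bY_i^*\bY_i+n^{-1}I)^{-1/2}\big\|.
\end{equation}
Thus $\|\bh_i\|$ is the distance from row $i$ to the span of the others. We will see in Section \ref{sec:joint} that a row carrying weight $p$ in the small singular vectors has $r_i\le Cp^{-1/2}$.

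\begin{proposition}[Heavy Rows are Rare]\label{prop:key}
If $\bX$ is $b$-regular, then for every $f:\F^D\to[0,\infty)$ and every $\rho\ge1$,
$$\sum_{i=1}^m\E\big[f(\bh_i)\ind{r_i\le\rho}\big]\le Cb^2\|f\|_1\big(n^{1/4}\rho^{3/2}+\sqrt n\big).$$
\end{proposition}

The density bound \eqref{eq:density} alone gives $Cn\|f\|_1$, so the proposition is a gain whenever $\rho\ll\sqrt n$. That trivial bound also allows us to assume $n\ge9$.

\begin{proof}
For a matrix $Y$ of full row rank put
$$N_Y(s):=\Tr\,s^2(YY^*+s^2I)^{-1}.$$
This is a smoothed count of the singular values below $s$. It increases strictly from $0$ to the number of rows. Define $s_i$ by $N_{\bY_i}(s_i)=6$, and set
$$\Xi_i:=(\bY_i^*\bY_i+s_i^2I)^{-1/2},\qquad\Lambda_i^2:=1+\E\big[\|\bx_i\Xi_i\|^2\,\big|\,\bY_i\big].$$
All of these are functions of $\bY_i$. The kernel of $\bY_i$ has dimension $D$, so
\begin{equation}\label{eq:trace}
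\Tr(s_i^2\Xi_i^2)=D+6\le8.
\end{equation}

\medskip\noindent\emph{Step 1: A Bound on the Sum over Rows.} We claim that
\begin{equation}\label{eq:global}
\sum_i\E\Lambda_i^{-2}\le7.
\end{equation}
Let $Q(s):=s^2(\bX\bX^*+s^2I)^{-1}$, which is increasing in $s$. The Schur complement formula gives
$$Q(s)_{ii}=\big(1+\bx_i(\bY_i^*\bY_i+s^2I)^{-1}\bx_i^*\big)^{-1}.$$
By Jensen's inequality, $\Lambda_i^{-2}\le\E[Q(s_i)_{ii}\mid\bY_i]$. Interlacing gives $N_{\bX}\le N_{\bY_i}+1$. Hence every $s_i$ is at most the solution $s_*$ of $N_{\bX}(s_*)=7$. It follows that $\sum_iQ(s_i)_{ii}\le\Tr Q(s_*)=7$, which proves \eqref{eq:global}.

\medskip\noindent\emph{Step 2: The Kernel is Rarely Close to a Coordinate Vector.} Call $i$ \emph{bad} if
$$\delta_i:=\delta(V^{(i)})<\min\{1/2,\ n^{-1/4}/s_i\}.$$
We claim that
\begin{equation}\label{eq:bad}
\sum_i\P[i\text{ is bad}]\le C\sqrt n.
\end{equation}
If $i$ is bad, there are an index $j$ and a unit vector $v\in\ker\bY_i$ with $|v_j|^2=1-\delta_i^2$. Let $y$ be the $j$th column of $\bY_i$, and let $Y'$ consist of the other columns. The equation $\bY_iv=0$ gives $y=Y'u$ with
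$$\|u\|\le2\delta_i\le2n^{-1/4}/s_i.$$

Define $s'$ by $N_{Y'}(s')=6$. Since $Y'Y'^*\preceq\bY_i\bY_i^*$, we have $s'\le s_i$. The matrix $\Theta':=s'^2(Y'Y'^*+s'^2I)^{-1}$ satisfies $0\preceq\Theta'\preceq I$ and $\Tr\Theta'=6$, and
$$y^*\Theta'y\le s'^2\|u\|^2\le4n^{-1/2}.$$
For fixed $i$ and $j$, the column $y$ is independent of $\Theta'$. By Lemma \ref{lem:small} with $D=0$, the last inequality has probability at most $Cn^{-3/2}$. Summing over $i$ and $j$ proves \eqref{eq:bad}.

\medskip\noindent\emph{Step 3: A Single Row.} Condition on $\bY_i$ and drop the index $i$. Let
$$T:=\E\big[f(\bh)\ind{r\le\rho}\,\big|\,\bY\big].$$
By \eqref{eq:density} we always have $T\le C\|f\|_1$. We claim that
\begin{equation}\label{eq:onerow}
T\le Cb^2\|f\|_1\Big[\Big(\frac\rho{\sqrt n}\Big)^{3/2}+\Big(\frac\rho\Lambda\Big)^{3/2}+\frac{\sqrt n}{\Lambda^2}+\ind{\text{bad}}\Big].
\end{equation}

Suppose first that $s\le n^{-1/2}$. Then $\Theta:=n^{-1}(\bY^*\bY+n^{-1}I)^{-1}$ has trace at least $D+6$, and $r\le\rho$ means $\bx\Theta\bx^*\le\rho^2/n$. Lemma \ref{lem:small} gives $T\le C\|f\|_1\min\{1,\rho/\sqrt n\}^6$, which implies \eqref{eq:onerow}. The claim is also clear if the row is bad or if $\Lambda<4\rho$.

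So suppose that $s>n^{-1/2}$, that $\Lambda\ge4\rho$, and that the row is not bad. Then $r\le\rho$ implies $\|\bx\Xi\|\le\rho$. Lemma \ref{lem:small} with $\Theta=s^2\Xi^2$ gives
\begin{equation}\label{eq:first}
T\le C\|f\|_1(\rho s)^6.
\end{equation}
Next we show that
\begin{equation}\label{eq:second}
T\le Cb^2\|f\|_1\,(s\Lambda)^{-2}\delta^{-2}.
\end{equation}
This is trivial if $(s\Lambda)^2<32b^2$. Otherwise \eqref{eq:trace} gives $\E\|(\bx-\E\bx)\Xi\|^2\le8b^2/s^2\le\Lambda^2/4$, where the expectation is over $\bx$. Since also $1\le\Lambda^2/16$, we get $\|(\E\bx)\Xi\|^2\ge\frac{11}{16}\Lambda^2$. Hence $\|\bx\Xi\|\le\rho\le\Lambda/4$ forces $\|(\bx-\E\bx)\Xi\|\ge\Lambda/2$. Lemma \ref{lem:cheb} and \eqref{eq:trace} now yield \eqref{eq:second}.

The row is not bad, so $\delta^{-2}\le4+\sqrt n\,s^2$. Combining \eqref{eq:first} and \eqref{eq:second},
$$T\le Cb^2\|f\|_1\Big[\min\big\{(\rho s)^6,(s\Lambda)^{-2}\big\}+\frac{\sqrt n}{\Lambda^2}\Big].$$
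The minimum is at most the weighted geometric mean
$$\big((\rho s)^6\big)^{1/4}\big((s\Lambda)^{-2}\big)^{3/4}=(\rho/\Lambda)^{3/2}.$$
This proves \eqref{eq:onerow}.

\medskip\noindent\emph{Step 4: Conclusion.} Take expectations in \eqref{eq:onerow} and sum over $i$. The first term contributes $n^{1/4}\rho^{3/2}$ at most. By H\"older's inequality and \eqref{eq:global}, we have $\sum_i\E\Lambda_i^{-3/2}\le7^{3/4}n^{1/4}$, which handles the second. The last two terms contribute $C\sqrt n$, by \eqref{eq:global} and \eqref{eq:bad}.
\end{proof}

\section{Singular Value Bounds for Non-Centered Matrices}\label{sec:joint}

\subsection{A Weighted Restricted Invertibility Lemma}

To avoid a union bound, we need many well-invertible submatrices of the matrix of singular vectors, where ``many'' is measured with weights. Let
$$\cP:=\{2^ak/n:\ a=0,1,2,\dots\}\cap(0,2].$$

\begin{lemma}[Many Invertible Submatrices]\label{lem:ri}
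Let $W\in\F^{n\times k}$ have orthonormal columns. There are weights $p_1,\dots,p_n\in\cP$ and a family $\cS$ of $k$-element subsets of $[n]$ with
$$\sum_{S\in\cS}\prod_{i\in S}p_i\ge\frac12$$
and the following property. For each $S\in\cS$, the matrix $U_S:=\diag(p_i^{-1/2})_{i\in S}\,W_S$ is invertible, and the product of any collection of singular values of $U_S^{-1}$ is at most $6^k$.
\end{lemma}

\begin{proof}
Let $p_i$ be the least element of $\cP$ with $p_i\ge\|W_i\|^2$. Then $p_i\le k/n+2\|W_i\|^2$. Hence $\sum_ip_i\le3k$, and
$$\sum_{|S|=k}\prod_{i\in S}p_i\le\frac{(3k)^k}{k!}\le(3e)^k.$$
By the Cauchy--Binet formula,
$$1=\sum_{|S|=k}|\det W_S|^2=\sum_{|S|=k}|\det U_S|^2\prod_{i\in S}p_i.$$

Let $\cS$ consist of the sets with $|\det U_S|^2\ge\frac12(3e)^{-k}$. The other sets contribute at most $1/2$ to this sum. The rows of $U_S$ have norm at most $1$, so $|\det U_S|\le1$ by Hadamard's inequality. This proves the first claim.

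For $S\in\cS$, the singular values $u_j$ of $U_S$ satisfy $\sum_ju_j^2\le k$. Therefore
$$\prod_j\max\{1,u_j^{-1}\}=\frac{\prod_j\max\{1,u_j\}}{|\det U_S|}\le\frac{\prod_j(1+u_j^2)^{1/2}}{|\det U_S|}\le2^{k/2}\sqrt{2(3e)^k}\le6^k.\qedhere$$
\end{proof}

The lemma controls products of singular values rather than the operator norm. This is all that the volume computation needs. For $0<t_1\le\dots\le t_k$, define
$$\cR:=\Big\{H\in\F^{k\times k}:\ \prod_{j=l}^k\sv j(H)\le6^k\prod_{j=l}^kt_j\ \text{ for all }l\in[k]\Big\}.$$

\begin{lemma}\label{lem:vol}
We have $\leb(\cR)\le(C/\sqrt k)^{\beta k^2}\prod_{j=1}^kt_j^{\beta(2j-1)}$.
\end{lemma}

\begin{proof}
The weight in \eqref{eq:weyl} is at most $\prod_ju_j^{\beta(2j-1)}\,du_j/u_j$. In the variables $y_l=\sum_{j\ge l}\log u_j$, this measure is
$$\exp\big(\beta(y_1+2y_2+\dots+2y_k)\big)\,dy.$$
The region $\cR$ is given by $y_l\le k\log6+\sum_{j\ge l}\log t_j$ for all $l$. The integral over this orthant is at most $6^{2\beta k^2}\prod_jt_j^{\beta(2j-1)}$. Now apply \eqref{eq:ck}.
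\end{proof}

\subsection{Proof of Theorem \ref{thm:joint}}

By \eqref{eq:scale}, it suffices to prove the following.

\begin{restatejoint}
Let $\bX\in\F^{n\times n}$ be regular, and $b$-regular if $\beta k\le2$. For $0<t_1\le\dots\le t_k$,
\begin{equation}\label{eq:joint}
\P\big[\sv j(\bX)\le t_j\text{ for all }j\le k\big]\le b_k\Big(\frac{C\sqrt n}{k}\Big)^{\beta k^2}\prod_{j=1}^kt_j^{\beta(2j-1)}.
\end{equation}
\end{restatejoint}

\begin{proof}
Call the event $\cE$. By Lemma \ref{lem:vol}, it is enough to show that
\begin{equation}\label{eq:goal}
\P[\cE]\le b_k\,C^{k^2}(n/k)^{\beta k^2/2}\leb(\cR).
\end{equation}

For $|S|=k$, let $\bY_S$ be the matrix of the rows outside $S$. Let $V^{(S)}$ be an orthonormal basis of its kernel, chosen as a function of $\bY_S$, and put
$$\bH_S:=\bX_SV^{(S)}\in\F^{k\times k}.$$
Given $\bY_S$, the rows of $\bH_S$ are independent, and each has density at most $C^{\beta k}$.

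\medskip\noindent\emph{Step 1: A Weighted Union Bound.} Suppose that $\cE$ holds. Let $W,Z\in\F^{n\times k}$ contain the left and right singular vectors for the $k$ smallest singular values. Thus $W^*\bX=\Sigma Z^*$, where $\Sigma=\diag(\sv1,\dots,\sv k)$. Apply Lemma \ref{lem:ri} to $W$.

For $S\in\cS$, the identity $W_S^*\bX_S+W_{S^c}^*\bY_S=\Sigma Z^*$ can be written as
\begin{equation}\label{eq:rows}
\diag(\sqrt{p_i})\,\bX_S=(U_S^*)^{-1}\big(\Sigma Z^*-W_{S^c}^*\bY_S\big).
\end{equation}
Multiplying on the right by $V^{(S)}$ gives
$$\diag(\sqrt{p_i})\,\bH_S=(U_S^*)^{-1}\Sigma\,Z^*V^{(S)},\qquad\|Z^*V^{(S)}\|\le1.$$
The product of the $l$ largest singular values is submultiplicative for every $l$, so this matrix lies in $\cR$. The weights $p_i$ are random, so we sum over all their possible values:
\begin{equation}\label{eq:union}
\mathbf 1_\cE\le2\sum_{|S|=k}\ \sum_{p\in\cP^S}\Big(\prod_{i\in S}p_i\Big)\ind{\diag(\sqrt{p_i})\bH_S\in\cR}.
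\end{equation}

\medskip\noindent\emph{Step 2: The Case $\beta k\ge3$.} For fixed $S$ and $p$, the event in \eqref{eq:union} has probability at most $C^{\beta k^2}\leb(\cR)\prod_ip_i^{-\beta k/2}$. Since $\beta k\ge3$,
$$\sum_{p\in\cP}p^{1-\beta k/2}\le4(n/k)^{\beta k/2-1}.$$
Together with $\binom nk\le(en/k)^k$, this gives
$$\P[\cE]\le2\Big(\frac{en}k\Big)^k4^k\Big(\frac nk\Big)^{\beta k^2/2-k}C^{\beta k^2}\leb(\cR),$$
which is \eqref{eq:goal}. No moments were used.

\medskip\noindent\emph{Step 3: The Case $k=1$.} We first refine \eqref{eq:union} for $k\le2$, assuming $t_k\le n^{-1/2}$. Let $\Xi=(\bY_S^*\bY_S+n^{-1}I)^{-1/2}$. Then $\|\Sigma Z^*\Xi\|\le1$ and $\|\bY_S\Xi\|\le1$. Multiplying \eqref{eq:rows} on the right by $\Xi$ shows that
\begin{equation}\label{eq:extra}
\|\bx_i\Xi\|\le2\cdot6^kp_i^{-1/2}\le72\,p_i^{-1/2}\qquad\text{for all }i\in S.
\end{equation}
So we may add the condition \eqref{eq:extra} to the indicator in \eqref{eq:union}.

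Now let $k=1$. The bound \eqref{eq:joint} is trivial if $t_1>n^{-1/2}$. Otherwise, $\bH_{\{i\}}$ and the left side of \eqref{eq:extra} are the quantities $\bh_i$ and $r_i$ of \eqref{eq:hr}. Apply Proposition \ref{prop:key} with $f(h)=\ind{\sqrt p\,h\in\cR}$, for which $\|f\|_1=p^{-\beta/2}\leb(\cR)$. We obtain
$$\P[\cE]\le Cb^2\leb(\cR)\sum_{p\in\cP}p^{1-\beta/2}\big(n^{1/4}p^{-3/4}+\sqrt n\big).$$
The sum runs over dyadic $p\in[1/n,2]$. It is $O(\sqrt n)$ if $\beta=1$, and $O(n)$ if $\beta=2$. This proves \eqref{eq:goal}.

\medskip\noindent\emph{Step 4: The Case $k=2$, $\beta=1$.} If $t_2>n^{-1/2}$, then \eqref{eq:joint} follows from the case $k=1$. Otherwise write $S=\{i,j\}$, where $i$ has weight $p$ and $j$ has weight $p'\le p$. Keep the condition \eqref{eq:extra} for row $i$ only.

That condition does not involve row $j$, and neither does $V^{(S)}$. Integrating out row $j$ therefore replaces the indicator in \eqref{eq:union} by at most $Cf(\bx_iV^{(S)})$, where
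$$f(h):=\leb\Big\{h'\in\R^2:\begin{pmatrix}\sqrt p\,h\\ \sqrt{p'}\,h'\end{pmatrix}\in\cR\Big\},\qquad\|f\|_1=\frac{\leb(\cR)}{pp'}.$$
For each $j$, sum over $i$ using Proposition \ref{prop:key} for the $(n-1)\times n$ matrix obtained by deleting row $j$. Then sum over $j$ to get
$$\P[\cE]\le Cb^2\,n\,\leb(\cR)\sum_{p'\le p}\big(n^{1/4}p^{-3/4}+\sqrt n\big).$$
For $p=2^{a+1}/n$ there are $a+1$ choices of $p'$. So the sum is at most
$$\sum_{0\le a\le\log_2n}(a+1)\big(n2^{-3a/4}+\sqrt n\big)\le Cn.$$
This proves \eqref{eq:goal} in the last case.
\end{proof}

\section{Comparison with the Ginibre Ensemble}\label{sec:compare}

We now show that the Ginibre ensemble attains \eqref{eq:joint} on each dyadic cell, while its other singular values stay at most of their usual size. A \emph{standard Gaussian} matrix has independent $N(0,1)$ real coordinates. Throughout this section, $\bG=\sqrt{\beta n}\,\bG_n$.

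\subsection{Lower Bounds on Gaussian Probabilities}

The first lemma is classical; see \cite{Sza90} for the real case. A short proof for both fields is given in Appendix \ref{app:ginibre}.

\begin{lemma}\label{lem:typical}
With probability at least $0.9$, we have $\sv j(\bG)\le Cj/\sqrt n$ for all $j\in[n]$.
\end{lemma}

\begin{lemma}[Planting Small Singular Values]\label{lem:plant}
There is an absolute constant $C_1$, at least as large as that of Lemma \ref{lem:typical}, with the following property. For each $k\in[n]$ there are a standard Gaussian $k\times k$ matrix $\bH$, and an event $\cE_k$ independent of $\bH$ with $\P[\cE_k]\ge1/2$, such that on $\cE_k\cap\{\|\bH\|\le\sqrt k\}$,
$$\sv j(\bG)\le C_1\sqrt{k/n}\;\sv j(\bH)\quad(j\le k),\qquad\sv j(\bG)\le C_1j/\sqrt n\quad(j>k).$$
\end{lemma}

\begin{proof}
For $k=n$ take $\bH=\bG$. Otherwise let $\bY=U_1\Sigma V_1^*$ be the thin singular value decomposition of the last $n-k$ rows of $\bG$, and let $V$ be an orthonormal basis of $\ker\bY$. The first $k$ rows of $\bG$ equal $\bH V^*+\bG'V_1^*$. Here $\bH$ and $\bG'$ are standard Gaussian, and $\bH,\bG',\bY$ are independent.

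Let $\cE_k$ be the event that the following three conditions hold:
\begin{enumerate}
\item[(i)] $\sv j(\bY)\le C(j+k)/\sqrt n$ for all $j\le n-k$;
\item[(ii)] $\|\bG'\|\le C\sqrt n$;
\item[(iii)] if $k\le n/3$, the $k\times2k$ block of $\bG'$ corresponding to the $2k$ smallest singular values of $\bY$ has least singular value at least $c\sqrt k$.
\end{enumerate}
Interlacing gives $\sv j(\bG)\le\sv j(\bY)\le\sv{j+k}(\bG)$, so (i) has probability at least $0.9$ by Lemma \ref{lem:typical}. For suitable constants, (ii) and (iii) each have probability at least $0.9$ by the standard bounds on extreme singular values of Gaussian matrices \cite{DS}.

For a row vector $u\in\F^k$, put $w=(u,\,-u\bG'\Sigma^{-1}U_1^*)$. Then $w\bG=u\bH V^*$. On $\cE_k$ we have
$$\|w\|\ge\max\{\|u\|,\|u\bG'\Sigma^{-1}\|\}\ge c\sqrt{n/k}\,\|u\|.$$
Indeed, this is trivial for $k>n/3$, and it follows from (i) and (iii) otherwise. The Courant--Fischer formula now gives the claim for $j\le k$.

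For $k<j\le n-k$, use $\sv j(\bG)\le\sv j(\bY)$ and (i). Any remaining index $j>k$ exceeds $n/2$, and for it we use $\|\bG\|\le\|\bY\|+\|\bG'\|+\|\bH\|\le C\sqrt n$.
\end{proof}

For integers $a_1\ge\dots\ge a_k\ge0$, define
$$\cD_a:=\big\{H:\ 2^{-a_j-1}\sqrt k<\sv j(H)\le2^{-a_j}\sqrt k\text{ for all }j\big\},\qquad\omega_a:=\prod_{j=1}^k2^{-\beta(2j-1)a_j}.$$
For fixed $k$, the sets $\cD_a$ are disjoint and lie in $\{\|H\|\le\sqrt k\}$.

\begin{lemma}\label{lem:cell}
A standard Gaussian $k\times k$ matrix satisfies $\P[\bH\in\cD_a]\ge e^{-Ck^2}\omega_a$.
\end{lemma}

\begin{proof}
On $\cD_a$ we have $\|H\|_F^2\le k^2$, so the Gaussian density is at least $e^{-Ck^2}$. In \eqref{eq:weyl}, restrict to
$$u_j=2^{-a_j}\sqrt k\,\theta_j,\qquad\frac12+\frac{2j-1}{4k}\le\theta_j\le\frac12+\frac{2j}{4k}.$$
For $i<j$ we have $u_i/u_j\le\theta_i/\theta_j\le1-\frac{j-i}{4k}$, and hence $u_j^2-u_i^2\ge u_j^2\,\frac{j-i}{4k}$. Stirling's formula gives $\prod_{i<j}\frac{j-i}{4k}\ge e^{-Ck^2}$. Each $\theta_j$ is at least $1/2$ and ranges over an interval of length $1/(4k)$. Therefore
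$$\leb(\cD_a)\ge c_k\,e^{-Ck^2}k^{\beta k^2/2}\omega_a,$$
and \eqref{eq:ck} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Again we use the normalization \eqref{eq:scale}.

\begin{restatemain}
If $\bX\in\F^{n\times n}$ is $b$-regular and $\Phi\ge0$ is nonincreasing in each coordinate, then $\E\,\Phi(\sigma(\bX))\le2\,\E\,\Phi(cb^{-2}\sigma(\bG))$.
\end{restatemain}

\begin{proof}
Let $\alpha>0$ be a parameter chosen below, and set
$$I:=\E\,\Phi\Big(\frac{\alpha}{2C_1}\sigma(\bG)\Big).$$
Let $k(\bX)$ be the largest $j$ with $\sv j(\bX)\le\alpha j/\sqrt n$, and let $k(\bX)=0$ if there is no such $j$.

If $k(\bX)=0$, then $\Phi(\sigma(\bX))\le\Phi\big((\alpha j/\sqrt n)_{j\le n}\big)$. By Lemma \ref{lem:typical}, this number is at most $I/0.9$.

Now fix $k\ge1$. Up to a null set, the event $\{k(\bX)=k\}$ is the union over $a_1\ge\dots\ge a_k\ge0$ of the events
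$$\mathcal C_a:=\big\{k(\bX)=k,\ \ t_j/2<\sv j(\bX)\le t_j\text{ for all }j\le k\big\},\qquad t_j:=2^{-a_j}\alpha k/\sqrt n.$$
By \eqref{eq:joint},
$$\P[\mathcal C_a]\le b^2(C\alpha)^{\beta k^2}\omega_a.$$
On $\mathcal C_a$ we have $\sigma(\bX)\ge\xi_a$ coordinatewise, where
$$(\xi_a)_j:=t_j/2\quad(j\le k),\qquad(\xi_a)_j:=\alpha j/\sqrt n\quad(j>k).$$

On the other hand, Lemma \ref{lem:plant} shows that $\frac{\alpha}{2C_1}\sigma(\bG)\le\xi_a$ on $\cE_k\cap\{\bH\in\cD_a\}$. These events are disjoint as $a$ varies. Lemma \ref{lem:cell} therefore gives
$$I\ge\frac12e^{-Ck^2}\sum_a\omega_a\Phi(\xi_a).$$
Comparing the two estimates, we find an absolute constant $C_2$ such that
$$\E\big[\Phi(\sigma(\bX))\ind{k(\bX)=k}\big]\le\sum_a\P[\mathcal C_a]\,\Phi(\xi_a)\le b^2(C_2\alpha)^{\beta k^2}I.$$

Choose $\alpha=1/(10C_2b^2)$. The right side is then at most $10^{-k^2}I$. Summing over $k\ge0$ gives
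$$\E\,\Phi(\sigma(\bX))\le\Big(\frac1{0.9}+\sum_{k\ge1}10^{-k^2}\Big)I\le2I.\qedhere$$
\end{proof}

\section{Upper Bounds on the Eigenvalue Condition Numbers}\label{sec:kappa}

In this section $\F=\R$ and $\bX=A+\gamma\bM_n$, and $C_*$ denotes constants depending only on $K$ and $B$. The eigenvalues of $\bX$ are almost surely distinct. We use the limiting argument of \cite{BKMS,BGKS}, which recovers condition numbers from the size of the set where the resolvent is large.

\subsection{Bounds in Expectation}

\begin{proof}[Proof of Theorem \ref{thm:kappa}(a)]
Near an eigenvalue $\lambda$ with eigenvectors $v,w$,
\begin{equation}\label{eq:pole}
(z-\bX)^{-1}=\frac{vw^*}{z-\lambda}+O(1).
\end{equation}
Consequently,
$$2\sum_{\lambda_i\in\Omega}\kappa(\lambda_i)\le\liminf_{t\to0}t^{-1}\leb_\R\{z\in\Omega:\sv1(z-\bX)\le t\}.$$
For real $z$, Corollary \ref{cor:szarek} gives $\P[\sv1(z-\bX)\le t]\le C_*nt/\gamma$. Apply Fatou's lemma and Fubini's theorem.
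\end{proof}

For nonreal eigenvalues we take the limit separately for each column of the resolvent. The lower bound on the imaginary part of a normal vector used below is an idea from \cite{Ge,JSS}.

\begin{proof}[Proof of Theorem \ref{thm:kappa}(b)]
By monotone convergence, we may assume that $\Omega$ is bounded, lies in $\{|\Re z|<R\}$, and has positive distance from $\R$. Put
$$d_l(z):=\|(z-\bX)^{-1}e_l\|^{-1}.$$
By \eqref{eq:pole}, the set $\{d_l\le t\}$ contains a disk about $\lambda$ of radius $(1-o(1))\,t\,\|v\|\,|e_l^*w|$. Summing the areas over $l$ and over $\lambda$,
$$\pi\sum_{\lambda_i\in\Omega}\kappa(\lambda_i)^2\le\liminf_{t\to0}t^{-2}\sum_{l=1}^n\leb_\C\{z\in\Omega:d_l(z)\le t\}.$$
By Fatou's lemma and Fubini's theorem, it suffices to prove that for $z=x+iy\in\Omega$ and $t\le|y|/4$,
\begin{equation}\label{eq:column}
\P\big[d_l(z)\le t,\ \|\bX\|\le R\big]\le C_*\frac n{\gamma^2}\cdot\frac{R}{|y|}\,t^2.
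\end{equation}

Let $\nu$ be a unit vector spanning the kernel of the rows of $z-\bX$ other than row $l$. Then $d_l(z)=\|(z-\bX)\nu\|$. Choose the phase so that $\nu=\nu_1+i\nu_2$ with real orthogonal vectors satisfying $\|\nu_1\|\ge\|\nu_2\|$. In particular $\|\nu_1\|\ge1/\sqrt2$.

The imaginary part of $(z-\bX)\nu$ is $y\nu_1+(x-\bX)\nu_2$. On the event in \eqref{eq:column}, we therefore have
$$2R\|\nu_2\|\ge|y|/\sqrt2-t\ge|y|/3.$$
The condition $\|\nu_2\|\ge|y|/(6R)$ depends only on the rows other than $l$. Condition on these rows, and suppose that it holds. By \eqref{eq:density}, the pair $(\bx_l\nu_1,\bx_l\nu_2)$ has density at most
$$\frac{CK^2n}{\gamma^2\|\nu_1\|\|\nu_2\|}\le C_*\frac{nR}{\gamma^2|y|}.$$
The inequality $d_l(z)\le t$ confines this pair to a disk of radius $t$, which proves \eqref{eq:column}.
\end{proof}

\subsection{Bounds with High Probability}

\begin{proof}[Proof of Theorem \ref{thm:kappa}(c)]
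We may assume $n\ge2$. We first exclude nonreal eigenvalues very close to the real axis. Let $\bX'$ be a real $b$-regular matrix, let $u>0$, and consider the event $\sv1(\bX')\sv2(\bX')\le u$.

If $\sv2>n^{-1/2}$, then $\sv1\le u\sqrt n$, which has probability at most $Cb^2nu$. If instead $2^{-a-1}<\sqrt n\,\sv2\le2^{-a}$ for an integer $a\ge0$, then $\sv1\le2^{a+1}u\sqrt n$. By \eqref{eq:joint} with $k=2$, this case has probability at most $Cb^2nu\,4^{-a}$. Summing over $a$ and undoing the scaling \eqref{eq:scale}, we get
\begin{equation}\label{eq:product}
\P\big[\sv1(x-\bX)\,\sv2(x-\bX)\le u\big]\le C_*n^2u/\gamma^2\qquad(x\in\R).
\end{equation}

Let $0<\delta\le R$. Suppose that $\|\bX\|\le R$ and that some eigenvalue has $0<|\Im\lambda|\le\delta$. Then $\lambda$ and $\bar\lambda$ are both within $2\delta$ of one of the at most $5R/\delta$ points $x\in\delta\mathbb Z\cap[-2R,2R]$. Weyl's inequality for products of eigenvalues and singular values gives $\sv1(x-\bX)\sv2(x-\bX)\le4\delta^2$. By \eqref{eq:product}, this happens with probability at most $C_*n^2R\delta/\gamma^2$. That is at most $\eta/3$ for $\delta=\eta\gamma^2/(C_*n^2R)$, with $C_*$ large enough.

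Now apply part (a) to $(-2R,2R)$, and part (b) to $\{|\Re z|<R,\ \delta<|\Im z|<2R\}$. By Markov's inequality, with the probability claimed in the theorem,
$$\sum_{\lambda_i\in\R}\kappa(\lambda_i)\le\frac{C_*nR}{\eta\gamma},\qquad\sum_{\lambda_i\notin\R}\kappa(\lambda_i)^2\le\frac{C_*n^2R^2}{\eta\gamma^2}\log\frac{2R}\delta.$$
Finally, let $V$ be the eigenvector matrix with unit columns. Then
$$\kappa_V(\bX)\le\|V\|_F\|V^{-1}\|_F=\Big(n\sum_i\kappa(\lambda_i)^2\Big)^{1/2},$$
and the result follows.
\end{proof}

\section{Further Questions}\label{sec:questions}

Theorem \ref{thm:main} holds with two moments. By Proposition \ref{prop:counter}, it fails over $\R$ if only a moment of order less than one is bounded. We have not closed this gap.

\begin{problem}
Does Theorem \ref{thm:main} hold under a first moment assumption? Is any moment needed in the cases $\beta k=2$ of Theorem \ref{thm:joint}?
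\end{problem}

When $\beta k=2$, Step 2 of Section \ref{sec:joint} gives \eqref{eq:joint} without moments, at the cost of a factor $O(\log^k(2n))$.

Our comparison theorem requires $A$ and the noise to be over the same field. For real noise and a nonreal shift, we have proved only the estimate \eqref{eq:column} needed for overlaps. In particular, we do not address \cite[Conjecture 7.2]{BGKS} or the optimal minimum eigenvalue gap, and we do not claim that the exponent $3/2$ in Theorem \ref{thm:kappa}(c) is optimal.

\begin{problem}
Let $A$ and $\bM_n$ be real, with $\|A\|$, $\E\|\bM_n\|$ and $|z|$ bounded. Do the singular values of $z-A-\bM_n$ dominate, in the sense of Theorem \ref{thm:main}, those of a complex Ginibre matrix multiplied by $c\sqrt{|\Im z|}$?
\end{problem}

\appendix

\section{Perturbations without a First Moment}\label{app:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
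Choose $0<\eta\le1/(2n)$ so small that $\eta(3n/\eta)^q\le1$; this is possible because $q<1$. Put $L=2n/\eta$. Let $\bM$ have independent entries with the following laws. The off-diagonal entries are uniform on $[-\frac12,\frac12]$. Each diagonal entry is uniform on $[-\frac12,\frac12]$ with probability $1-\eta$, and uniform on $-L+[-\frac\eta2,\frac\eta2]$ with probability $\eta$. All densities are at most $1$, and
$$\E|\bM_{ij}|^q\le1+\eta(L+1)^q\le2.$$

Let $\bX=LI+\bM$. Consider the event that the $i$th diagonal entry, and no other, is of the second type. These $n$ events are disjoint, and each has probability $\eta(1-\eta)^{n-1}\ge\eta/2$.

On the $i$th event, the submatrix $X'$ obtained by deleting row and column $i$ satisfies $\|X'^{-1}\|\le2/L$. Let $u,v$ be the off-diagonal parts of row and column $i$. Then
$$\frac1{(\bX^{-1})_{ii}}=\bX_{ii}-u^\intercal X'^{-1}v,\qquad|u^\intercal X'^{-1}v|\le\frac n{2L}=\frac\eta4.$$
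Conditionally on this event and on all other entries, $\bX_{ii}$ is uniform on $[-\frac\eta2,\frac\eta2]$. So for $t\le\eta/4$, we have $|(\bX^{-1})_{ii}|\ge1/t$ with conditional probability $2t/\eta$. Hence $\P[\sv1(\bX)\le t]\ge nt$. Take $A=LI/\sqrt n$, $\bM_n=\bM/\sqrt n$ and $t=\eps/\sqrt n$.
\end{proof}

\section{Typical Singular Values of the Ginibre Ensemble}\label{app:ginibre}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
By enlarging $C$ we may assume $n\ge4$. By \cite{DE}, the singular values of $\bG$ have the same law as those of the bidiagonal operator
$$(Tx)_i=a_ix_i+a_i'x_{i-1}\qquad(1\le i\le n),$$
where $a_i\sim\chi_{\beta i}$ and $a_i'\sim\chi_{\beta(i-1)}$ are independent, and $a_1'=0$.

Let $m=\lceil n/2\rceil$. Define $z_n=1$ and $z_{i-1}=-a_iz_i/a_i'$ for $m<i\le n$. The increments $\log|z_{i-1}/z_i|$ are independent, with means and variances $O(1/n)$. By Kolmogorov's maximal inequality and the tail bound for $\chi$ variables, with probability at least $0.9$,
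$$C^{-1}\le|z_i|\le C\quad(m\le i\le n),\qquad\max_i\{a_i,a_i'\}\le C\sqrt n.$$

For a vector $\varphi$ supported on $\{m+1,\dots,n\}$, put $x_i=\varphi_iz_i$. Then $(Tx)_i=a_iz_i(\varphi_i-\varphi_{i-1})$ for $i>m$, and $(Tx)_i=0$ otherwise. Thus
$$\frac{\|Tx\|^2}{\|x\|^2}\le Cn\,\frac{\sum_{i>m}|\varphi_i-\varphi_{i-1}|^2}{\|\varphi\|^2}.$$
The $j$th smallest eigenvalue of this discrete Dirichlet form is at most $(Cj/n)^2$. The Courant--Fischer formula gives $\sv j(T)\le Cj/\sqrt n$ for $j\le n-m$. For larger $j$, use $\|T\|\le C\sqrt n$.
\end{proof}

\end{document}
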